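\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\bl}{bl}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Covering numbers, regular sequences and depths of ideals}
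\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{regular sequence, depth, monomial ideal, initial ideal, covering number}
\subjclass[2020]{13C15, 13F55, 13P10, 05E40}

\begin{abstract}
Fouli, H\`a and Morey bounded the depth of $R/I$ from below by the number of disjoint stars of degree one in an initial ideal of $I$. We replace their degree hypothesis by a necessary and sufficient one and show that the resulting linear forms are always a regular sequence. We then let the stars overlap, and replace the packing number by a covering number. For every acyclic family of stars we find the best possible depth bound. For arbitrary families we prove half the covering number, which is sharp. We also determine the associated primes of a monomial ideal modulo a regular sequence of linear forms, and show that initially regular sequences cannot always reach the depth.
\end{abstract}

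\maketitle

\section{Introduction}

Depth is the maximal length of a regular sequence, yet most ways of estimating it exhibit no such sequence. This is true of the bounds for squarefree monomial ideals in terms of domination numbers due to Dao and Schweig \cite{DS,DS2} and to Kim and Kim \cite{KK}. Fouli, H\`a and Morey \cite{FHM} proposed a constructive method that applies to every ideal.

Let $R=k[V]$ be a polynomial ring over a field, with $|V|=n$ and $\m=(V)$. All ideals under consideration are proper. For a monomial ideal $J$ we write $G(J)$ for the minimal monomial generators, $d_x(M)$ for the exponent of $x$ in a monomial $M$, and $d_x(J)$ for the largest exponent of $x$ in $G(J)$.

\begin{definition}[\cite{FHM}]
Given term orders $>_1,\dots,>_q$ and $f_1,\dots,f_q\in\m$, put $I_1=\ini_{>_1}(I)$ and $I_{i+1}=\ini_{>_{i+1}}(I_i,f_i)$. The sequence is \emph{initially regular} on $R/I$ if each $f_i$ is a non-zerodivisor on $R/I_i$.
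\end{definition}

The main theorem of \cite{FHM}, Theorem 3.11, concerns pairwise disjoint sets of variables $\{b_i\}\sqcup B_i$, $1\le i\le q$, such that, for $J=\ini(I)$,
\begin{enumerate}[(H1)]
\item $d_c(J)\le1$ for all $c\in B_i$;
\item each $M\in G(J)$ divisible by $b_i$ is divisible by some $c\in B_i$.
\end{enumerate}
It says that the sums $b_i+\sum_{c\in B_i}c$ are initially regular for suitable term orders, so that $\depth R/I\ge q$. Further initially regular sequences appear in \cite[Section 4]{FHM} and, for cycles, in \cite{Tran}. Recently the same authors \cite[Theorem 2.9]{FHM2} proved that these sums are a regular sequence on $R/J$ if they are also \emph{separated}, that is, if no $M\in G(J)$ is divisible by $b_ic$ with $c\in B_j$ and $j\ne i$.

We remove the separation hypothesis, weaken (H1) and (H2) as far as possible, and give up disjointness. The first notion below adapts the dominant sets of Alesandroni \cite{Al}.

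\begin{definition}\label{def}
Let $J$ be a monomial ideal and $S\subseteq V$.
\begin{enumerate}
\item A family $(M_x)_{x\in S}$ in $G(J)$ is \emph{dominant on $S$} if $x\mid M_x$ for all $x\in S$ and $d_x(M_x)>d_x(M_y)$ for all distinct $x,y\in S$. If there is no such family, $S$ is \emph{tied}.
\item Given a total order $\prec$ on $V$, the set $S$ is \emph{$\prec$-tied} if there is no such family even when the inequality is required only for $x\prec y$.
\item A pair $(b,B)$ with $b\in V$ and $B\subseteq V\setminus\{b\}$ is a \emph{star} of $J$ if for each $M\in G(J)$ divisible by $b$ there is $c\in B$ with $d_c(M)=d_c(J)>0$. It has \emph{center} $b$, \emph{leaves} $B$ and \emph{support} $\{b\}\cup B$.
\end{enumerate}
\end{definition}

Conditions (H1) and (H2) make $(b_i,B_i)$ a star. The support of a star is $\prec$-tied whenever the leaves precede the center, since some leaf $c$ has $d_c(M_b)\ge d_c(M_c)$. Every $\prec$-tied set is tied.

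\begin{example}
For $J=(x^3y^3,x^2y^2z,xyz^2)$ the set $\{x,y\}$ is tied, because $x$ and $y$ have equal exponents in each generator. It is not the support of a star.
\end{example}

The \emph{support} of a linear form is the set of variables occurring in it. The \emph{covering number} $\tau(\cS)$ of a family $\cS$ of sets is the least size of a set meeting all its members. We write $\grade(\fa,N)$ for the maximal length of an $N$-regular sequence in $\fa$.

\begin{theorem}\label{main}
Let $I\subseteq R$ be an ideal, $J=\ini(I)$, and $\cS$ a family of tied sets of $J$. For $S\in\cS$ let $f_S$ be any linear form with support $S$, and let $\fa=(f_S\mid S\in\cS)$.
\begin{enumerate}[\rm(a)]
\item If the members of $\cS$ are pairwise disjoint, then the $f_S$, in any order, are a regular sequence on $R/J$. They are also initially regular on $R/I$ for all choices of the subsequent term orders.
\item If all members of $\cS$ are $\prec$-tied for one order $\prec$, then
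$$\depth R/I\ge\grade(\fa,R/J)\ge\tau(\cS).$$
\item In all cases, $\depth R/I\ge\grade(\fa,R/J)\ge\tau(\cS)/2$.
\end{enumerate}
If $I$ is homogeneous and $k$ is infinite then, after rescaling the variables in $\fa$, these bounds are realized by linear forms of $\fa$ that are a regular sequence on $R/I$ itself.
\end{theorem}

Each part is sharp. Tiedness is the weakest hypothesis for (a) that, like (H1) and (H2), survives the deletion of generators (Theorem~\ref{disjoint}). For each acyclic family of stars we compute the least depth compatible with it, and this is $\tau$ when no center is a leaf (Theorem~\ref{optimal}). The constant in (c) cannot be raised (Example~\ref{c4}). We also characterize the families of stars that always give regular sequences (Theorem~\ref{forest}).

For the edge ideal of a graph and the stars centered at an independent set, (b) gives the independence domination bound of \cite{DS}, now with a regular sequence. Kim and Kim \cite{KK} showed that a direct extension of that bound to hypergraphs fails. Part (b) holds for all monomial ideals, and it can be exact while exceeding the bounds of \cite{DS2,FHM,FHM2,KK} by an arbitrary amount (Example~\ref{gap}). For squarefree ideals the numerical content of (c) is close to the vanishing theorems of \cite{Me,KK}, whose induction we adapt.

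Section~\ref{sec2} compares regular and initially regular sequences of linear forms. Part (a) is proved in Section~\ref{sec3}, and parts (b) and (c) in Section~\ref{sec4}. In Section~\ref{sec5} we settle a conjecture of \cite{FHM2} on associated primes, and give an edge ideal whose depth no initially regular sequence attains.

\section{Comparing regular and initially regular sequences}\label{sec2}

We use the standard properties of grade and depth in \cite[Sections 1.2, 1.5, 1.6]{BH}. In particular, linear forms $f_1,\dots,f_q$ are a regular sequence on a nonzero finitely generated graded module if and only if they generate an ideal of grade $q$ on it, if and only if the first Koszul homology vanishes. Their order is therefore irrelevant.

A minimal free resolution of $R/\ini(I)$ lifts to a free resolution of $R/I$ of the same length. The Auslander--Buchsbaum formula then gives
\begin{equation}\label{semi}
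\depth R/I\ge\depth R/\ini(I),
\end{equation}
where for inhomogeneous $I$ the left side may be taken at any maximal ideal containing $I$. A \emph{rescaling} is an automorphism of $R$ that multiplies each variable by a nonzero scalar.

\begin{lemma}\label{lift}
Let $k$ be infinite, let $K$ be a homogeneous ideal, and let $\mathbf g$ be a regular sequence of linear forms on $R/\ini(K)$. Then $\phi(\mathbf g)$ is a regular sequence on $R/K$ for some rescaling $\phi$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $R[t]$ given by the Gr\"obner degeneration of $K$ \cite[Theorem 15.17]{Eis}, graded with $\deg t=0$. It is free over $k[t]$, and $A/tA=R/\ini(K)$. For $\lambda\ne0$ we have $A/(t-\lambda)A=R/\psi_\lambda(K)$ with $\psi_\lambda$ a rescaling. The Koszul homology modules $H_i=H_i(\mathbf g;A)$ fit into exact sequences
$$H_1\xrightarrow{t-\lambda}H_1\to H_1(\mathbf g;A/(t-\lambda)A)\to H_0\xrightarrow{t-\lambda}H_0 .$$
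Taking $\lambda=0$ gives $H_1=tH_1$. Each graded piece of $H_1$ is finitely generated over $k[t]$, and hence is torsion. As $R[t]$ is Noetherian, one nonzero $p\in k[t]$ kills both $H_1$ and the $k[t]$-torsion of $H_0$. Choose $\lambda\ne0$ with $p(\lambda)\ne0$. Then $t-\lambda$ is surjective on $H_1$ and injective on $H_0$, so the middle term vanishes. Take $\phi=\psi_\lambda^{-1}$.
\end{proof}

The \emph{incidence graph} of a sequence of linear forms is the bipartite graph joining each form to the variables in its support.

\begin{theorem}\label{ini-reg}
Let $f_1,\dots,f_q$ be linear forms that are initially regular on $R/I$, and let $J=\ini_{>_1}(I)$.
\begin{enumerate}[\rm(a)]
\item If $k$ is infinite, some sequence of linear forms with the same supports is regular on $R/J$.
\item If the incidence graph is a forest, then $f_1,\dots,f_q$ is regular on $R/J$.
\end{enumerate}
\end{theorem}

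\begin{proof}
(a) We use induction on $q$, the case $q=1$ being the definition. The sequence $f_2,\dots,f_q$ is initially regular on $R/(J,f_1)$. So there are $g_2,\dots,g_q$ with the same supports that are regular on $R/\ini_{>_2}(J,f_1)$. By Lemma~\ref{lift}, $f_1,\phi(g_2),\dots,\phi(g_q)$ is regular on $R/J$ for some rescaling $\phi$.

(b) Extending $k$ affects neither initial ideals nor regularity, so we may take a sequence $g_1,\dots,g_q$ as in (a). Working outward from a root of each tree, choose nonzero scalars $\mu_i$ and $\lambda_x$ such that, on each edge $\{f_i,x\}$, the coefficient of $x$ in $g_i$ is $\mu_i\lambda_x$ times its coefficient in $f_i$. Then $g_i=\mu_i\phi(f_i)$ for the rescaling $\phi(x)=\lambda_xx$, and $\phi(J)=J$.
\end{proof}

Some hypothesis is needed in (b): the sequence $x+y,\ x+y+z$ is initially regular on $k[x,y,z]/(z)$, but it is not regular.

We next give an exact criterion, in the spirit of the Kind--Kleinschmidt test for systems of parameters \cite[Lemma III.2.4]{St}. For $F\subseteq V$ put $P_F=(V\setminus F)$ and $R_F=k[V\setminus F]$. Let $J_F\subseteq R_F$ be obtained from $J$ by setting the variables of $F$ equal to $1$. We call $F$ a \emph{face} of $J$ if $J\subseteq P_F$. For an ideal $\fa$ generated by linear forms, let $\rk_F\fa=\hgt((P_F+\fa)/P_F)$. This is the rank of the columns indexed by $F$ in the coefficient matrix of the forms.

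\begin{proposition}\label{rank}
Let $J$ be a monomial ideal and let $\fa$ be generated by linear forms. For each face $F$ of $J$ put $e(F)=\depth R_F/J_F+\rk_F\fa$.
\begin{enumerate}[\rm(a)]
\item $\grade(\fa,R/J)=\min_F e(F)$.
\item If $\fa$ is generated by a regular sequence of $q$ linear forms on $R/J$, then
$$\Ass R/(J+\fa)=\{P_F+\fa\mid e(F)=q\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fp\supseteq J$ be prime and let $F=V\setminus\fp$. Then $F$ is a face and $JR_\fp=J_FR_\fp$. The ring $R_\fp$ is flat over the localization of $R_F$ at its graded maximal ideal, with regular closed fiber $R_\fp/P_FR_\fp$. By \cite[Proposition 1.2.16]{BH},
\begin{equation}\label{local}
\depth(R/J)_\fp=\depth R_F/J_F+\hgt(\fp/P_F).
\end{equation}
If $\fp\supseteq\fa$, this is at least $e(F)$, with equality only if $\fp=P_F+\fa$.

Conversely, let $F$ be any face and $\fp=P_F+\fa$, which is prime. Projective dimension does not increase under localization. So the Auslander--Buchsbaum formula and \eqref{local} for the prime $P_F$ give
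$$\depth(R/J)_\fp\le\depth(R/J)_{P_F}+\hgt(\fp/P_F)=e(F).$$
Now (a) follows because the grade is the minimum of $\depth(R/J)_\fp$ over $\fp\supseteq J+\fa$. In (b), all these depths and all $e(F)$ are at least $q$, and $\fp$ is associated exactly when $\depth(R/J)_\fp=q$.
\end{proof}

\section{Constructing regular sequences from disjoint sets}\label{sec3}

Throughout this section $J$ is a monomial ideal. We first treat one linear form; compare the criterion for depth zero in \cite{Al}.

\begin{lemma}\label{one}
Let $f$ be a linear form with nonempty support $S$. If $S$ is tied, then $f$ is regular on $R/J$. Otherwise $f$ is a zerodivisor on $R/J'$ for some $J'$ generated by a subset of $G(J)$.
\end{lemma}

\begin{proof}
If $f$ is a zerodivisor, it lies in an associated prime $J:u$ with $u\notin J$ a monomial. This prime is generated by variables, so it contains $S$. For $x\in S$ choose $M_x\in G(J)$ dividing $xu$. Then $d_x(M_x)=d_x(u)+1$, while $d_x(M_y)\le d_x(u)$ for $y\ne x$. Thus the family is dominant on $S$.

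Conversely, let $(M_x)$ be dominant on $S$. Put $J'=(M_x\mid x\in S)$ and $u=\lcm(M_x\mid x\in S)/\prod_{x\in S}x$. Then $M_x\nmid u$ and $M_x\mid xu$ for all $x\in S$. Hence $u\notin J'$ and $fu\in J'$.
\end{proof}

The next lemma rests on the same observation as \cite[Proposition 3.5]{FHM}.

\begin{lemma}\label{persist}
Let $f$ be a linear form with support $S$, and let $S'$ be a tied set of $J$ disjoint from $S$. Then $S'$ is a tied set of $\ini(J,f)$ for every term order.
\end{lemma}

\begin{proof}
Write each monomial as $M=M'M''$, with $M'\in k[V\setminus S]$ and $M''\in k[S]$. Then $(J,f)=\bigoplus_v vK_v$, where $v$ runs over the monomials of $k[V\setminus S]$ and
$$K_v=(f)+(M''\mid M\in G(J),\ M'\mid v)\subseteq k[S].$$
Hence $\ini(J,f)=\bigoplus_v v\ini(K_v)$. The ideal $K_v$ is unchanged when $v$ is replaced by the lcm of those $M'$ that divide it. So for every minimal generator $N$ of $\ini(J,f)$, the monomial $N'$ is an lcm of monomials $M'$ with $M\in G(J)$.

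Suppose that a family $(N_x)$ of such generators is dominant on $S'$. Choose $M_x\in G(J)$ with $M_x'\mid N_x'$ and $d_x(M_x)=d_x(N_x)$. Then $(M_x)$ is dominant on $S'$, a contradiction.
\end{proof}

The following contains Theorem~\ref{main}(a).

\begin{theorem}\label{disjoint}
Let $f_1,\dots,f_q$ be linear forms with pairwise disjoint nonempty supports. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item All the supports are tied sets of $J$.
\item For every $J'$ generated by a subset of $G(J)$, the sequence is initially regular on $R/J'$ for all term orders.
\item For every such $J'$, the sequence is regular on $R/J'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The supports remain tied for $J'$. By Lemma~\ref{one}, $f_1$ is regular on $R/J'$. By Lemma~\ref{persist}, the other supports are tied for $\ini(J',f_1)$. Induction on $q$ gives (2). Theorem~\ref{ini-reg}(b) gives (2)$\Rightarrow$(3). Under (3), each $f_i$ is regular on every $R/J'$, so (1) follows from Lemma~\ref{one}.
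\end{proof}

\section{Extensions to overlapping sets}\label{sec4}

Our tool here is a filtration indexed by an enlargement of the lcm-lattice of $J$. It is a variant of Janet's decomposition of the standard monomials. Related triangular configurations of vertices and facets occur in Lew's bounds on collapsibility \cite{Lew}.

Given an order $\prec$ on $V$, the \emph{truncations} of a monomial $M$ are the monomials $M_{\preceq x}=\prod_{y\preceq x}y^{d_y(M)}$. Let $\cL$ be a finite set of monomials that contains $1$ and is closed under lcm. For $m\in\cL$ put
$$Q_m=(m'/m\mid m'\in\cL,\ m\mid m',\ m'\ne m),\qquad T(m)=\{x\in V\mid mx^t\notin\cL\text{ for all }t\ge1\}.$$

\begin{lemma}\label{filtration}
If $G(J)\subseteq\cL$, then $R/J$ has a filtration with factors $R/Q_m$, $m\in\cL\setminus J$. If $\cL$ is also closed under truncation, then for every ideal $\fa$ generated by linear forms,
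$$\grade(\fa,R/J)\ge\min_{m\in\cL}\rk_{T(m)}\fa .$$
\end{lemma}

\begin{proof}
List $\cL\setminus J$ as $m_1,\dots,m_r=1$ by nonincreasing degree, and put $J_j=J+(m_1,\dots,m_j)$. The ideal $J_{j-1}$ is generated by elements $m'\in\cL$ that do not divide $m_j$. So $J_{j-1}:m_j$ is generated by monomials $\lcm(m',m_j)/m_j\in Q_{m_j}$. Conversely, every proper multiple of $m_j$ in $\cL$ lies in $J_{j-1}$. Hence $J_j/J_{j-1}\cong R/Q_{m_j}$.

Suppose that $\cL$ is closed under truncation. Let $m'\in\cL$ be a proper multiple of $m$, and let $x$ be the first variable dividing $m'/m$. Then $\lcm(m,m'_{\preceq x})=mx^t\in\cL$ with $t\ge1$ and $x^t\mid m'/m$. Thus $Q_m$ is generated by powers of the variables outside $T(m)$. It follows that $R/Q_m$ is Cohen--Macaulay and $\sqrt{Q_m}=P_{T(m)}$, so $\grade(\fa,R/Q_m)=\rk_{T(m)}\fa$. The grade on $R/J$ is at least the least grade on a factor.
\end{proof}

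\begin{lemma}\label{columns}
Let $\cS$ and $\fa$ be as in Theorem~\ref{main}, and let $F\subseteq V$. The members of $\cS$ that meet $F$ have covering number at most $\rk_F\fa$.
\end{lemma}

\begin{proof}
Among the columns indexed by $F$ in the coefficient matrix of the $f_S$, choose a basis of their span. A row that vanishes on these columns vanishes on all of $F$. So the corresponding $\rk_F\fa$ variables meet every $S$ that meets $F$.
\end{proof}

\begin{lemma}\label{half}
Every monomial ideal $J$ has a dominant family on some set $U$ with $n-|U|\le2\depth R/J$. The set $V\setminus U$ meets every tied set.
\end{lemma}

\begin{proof}
The second claim holds because a dominant family restricts to one on each subset of $U$. For the first we use induction on $|G(J)|$. Say that $x$ is \emph{full} in $M$ if $d_x(M)=d_x(J)>0$.

Suppose that no generator has two full variables. Let $U$ be the set of variables occurring in $G(J)$, and for $x\in U$ choose $M_x$ in which $x$ is full. This family is dominant, and $n-|U|\le\depth R/J$.

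Otherwise, let $x$ and $y$ be distinct full variables of $M\in G(J)$, and let $J'$ be generated by $G(J)\setminus\{M\}$. By the exact sequence
$$0\to R/(J':M)\to R/J'\to R/J\to0,$$
either $\depth R/J\ge\depth R/J'$ or $\depth R/J\ge\depth R/(J':M)-1$. In the first case apply induction to $J'$.

In the second case, $J':M$ is extended from an ideal of $k[V\setminus\{x,y\}]$. If the quotient by that ideal has depth $p$, then $\depth R/J\ge p+1$. Induction gives a family $\bigl(N_z/\gcd(N_z,M)\bigr)_{z\in U}$, with $N_z\in G(J')$, that is dominant on a set $U$ with $n-2-|U|\le2p$. Then $(N_z)$ is dominant on $U$ as well, and $n-|U|\le2(p+1)\le2\depth R/J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is contained in Theorem~\ref{disjoint}. The first inequalities in (b) and (c) follow from \eqref{semi}.

(b) Let $\cL$ consist of $1$ and all lcms of truncations of elements of $G(J)$. It is closed under truncation, since truncation commutes with lcm. Fix $m\in\cL$ and put $U=V\setminus T(m)$.

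For $x\in U$, some $mx^t$ with $t\ge1$ lies in $\cL$. So there is $M_x\in G(J)$ with a truncation that divides $mx^t$ and has larger $x$-exponent than $m$. This truncation involves $x$, so it agrees with $M_x$ in all variables $y\preceq x$. Therefore $d_x(M_x)>d_x(m)$, and $d_y(M_x)\le d_y(m)$ for $y\prec x$. For $y\prec x$ in $U$ we obtain $d_y(M_y)>d_y(M_x)$.

Thus $U$ contains no $\prec$-tied set, and $T(m)$ meets every member of $\cS$. Lemmas~\ref{filtration} and~\ref{columns} give $\grade(\fa,R/J)\ge\tau(\cS)$.

(c) Let $F$ be a face of $J$. The members of $\cS$ disjoint from $F$ are tied for $J_F$. Lemmas~\ref{columns} and~\ref{half} therefore give
$$\tau(\cS)\le\rk_F\fa+2\depth R_F/J_F\le2e(F).$$
Now apply Proposition~\ref{rank}(a).

Finally, if $k$ is infinite, then $\fa$ contains a regular sequence on $R/J$ consisting of $\grade(\fa,R/J)$ linear forms. The last assertion follows from Lemma~\ref{lift}.
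\end{proof}

\begin{example}\label{c4}
Let $J$ be the edge ideal of $r$ disjoint $4$-cycles and let $\cS$ consist of all closed neighborhoods. These are supports of stars, $\tau(\cS)=2r$, and $\depth R/J=r$. So the constant in (c) is optimal, and the common order in (b) cannot be dispensed with.
\end{example}

We now determine exactly how much depth a family of stars forces. Let $\cP$ be a family of pairs $(b,B)$ with $b\notin B$. It is \emph{acyclic} if some order $\prec$ puts the leaves of each pair before its center. A set $X\subseteq V$ is \emph{feasible} if $B\cap X\ne\emptyset$ whenever $(b,B)\in\cP$ and $b\in X$. For acyclic $\cP$, these are the feasible sets of an antimatroid. For feasible $X$ put
$$\bl(X)=\{b\mid B\cap X=\emptyset\text{ for some }(b,B)\in\cP\},$$
a set disjoint from $X$, and define
$$\delta(\cP)=\min_{X\text{ feasible}}\bigl(|X|+|\bl(X)|\bigr).$$
We write $\tau(\cP)$ for the covering number of the supports.

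\begin{theorem}\label{optimal}
Let $\cP$ be acyclic. The least value of $\depth R/J$, over all monomial ideals $J$ having the members of $\cP$ as stars, is $\delta(\cP)$. It is attained by a squarefree ideal. Moreover, $\delta(\cP)\ge\tau(\cP)$, with equality if no center is also a leaf.
\end{theorem}

\begin{proof}
Let $J$ be such an ideal. For a monomial $m$ put $X(m)=\{x\mid d_x(m)=d_x(J)>0\}$. Let $\cL$ be the set of monomials $m$ such that $d_x(m)\le d_x(J)$ for all $x$, and such that $B\cap X(m)\ne\emptyset$ whenever $(b,B)\in\cP$ and $b\mid m$. This set contains $1$ and $G(J)$ and is closed under lcm. It is closed under truncation because leaves precede centers.

For $m\in\cL$, the set $X(m)$ is feasible and $T(m)\supseteq X(m)\cup\bl(X(m))$. By Lemma~\ref{filtration}, for every $\fa$ generated by linear forms,
\begin{equation}\label{feas}
\grade(\fa,R/J)\ge\min_{X\text{ feasible}}\rk_{X\cup\bl(X)}\fa .
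\end{equation}
Taking $\fa=\m$ gives $\depth R/J\ge\delta(\cP)$.

Conversely, let $X$ be feasible, $T=X\cup\bl(X)$, and $J=\bigl(\prod_{x\in X}x\bigr)P_T$. For $y\notin T$ the set $X\cup\{y\}$ is feasible, so the members of $\cP$ are stars of $J$. Since $J\cong P_T$ as modules, $\depth R/J=|T|$.

Each $X\cup\bl(X)$ meets all the supports, so $\delta\ge\tau$. Suppose that no center is a leaf, and let $T$ meet all the supports. Removing the centers from $T$ leaves a feasible set $X$ with $\bl(X)\subseteq T$. Hence $\delta\le\tau$.
\end{proof}

\begin{theorem}\label{forest}
Let $(b_1,B_1),\dots,(b_q,B_q)$ be pairs with $b_i\notin B_i\ne\emptyset$, and let $f_i$ be a linear form with support $\{b_i\}\cup B_i$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $f_1,\dots,f_q$ is regular on $R/J$ for every monomial ideal $J$ having these pairs as stars.
\item $\depth R/J\ge q$ for every such $J$.
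\item The centers are distinct, the sets $B_i$ are pairwise disjoint, and the family is acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1). Let $X$ be feasible, and call an index $j$ \emph{hit} if $B_j\cap X\ne\emptyset$. Choose $c_j\in B_j\cap X$ if $j$ is hit, and put $c_j=b_j$ otherwise. Thus $c_j\in X\cup\bl(X)$. List the hit indices by increasing center, followed by the other indices by decreasing center.

Suppose that $c_j$ occurs in $f_i$ with $i\ne j$. If $j$ is hit, then $c_j=b_i$, so $i$ is hit by feasibility and $b_i\prec b_j$. If $j$ is not hit, then $b_j\in B_i$, so $b_i\succ b_j$. In both cases $i$ is listed before $j$. The matrix of coefficients of the $c_j$ in the $f_i$ is therefore triangular with nonzero diagonal. By \eqref{feas}, the ideal $(f_1,\dots,f_q)$ has grade $q$ on $R/J$.

(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Let $P$ be generated by the variables that are not centers. Taking $J=P$ shows that the centers are distinct. If the family is not acyclic, there is a cycle of centers, each a leaf of the preceding one. Adding their product to $P$ gives an ideal with the given stars whose quotient has depth $q-1$.

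So the family is acyclic. Suppose that $v_0\in B_i\cap B_j$ with $i\ne j$. As long as $v_l$ is a center, choose a leaf $v_{l+1}$ of its pair. We obtain $v_0\succ\dots\succ v_s$ with $v_s$ not a center, and $X=\{v_0,\dots,v_s\}$ is feasible. It meets the leaves of the $s+2$ pairs centered at $b_i,b_j,v_0,\dots,v_{s-1}$. Hence $\delta\le(s+1)+(q-s-2)<q$, which contradicts (2) by Theorem~\ref{optimal}.
\end{proof}

\begin{remark}
Without acyclicity, the optimal bound can depend on the characteristic, so no formula like $\delta$ covers all families. Let $J_0$ be the Stanley--Reisner ideal of the six-vertex real projective plane, and let $\cP$ consist of all its stars. The feasible sets are the supports of the lcms of generators of $J_0$. These lcms are $1$, the ten cubic generators, and all squarefree monomials of degree at least four. For this $\cL$ we have $Q_1=J_0$, and every other $Q_m$ is generated by at most three variables. By Lemma~\ref{filtration}, the least depth for a squarefree ideal with these stars is $\depth R/J_0$. This is $2$ in characteristic $2$ and $3$ otherwise.
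\end{remark}

\section{Applications and limits of the method}\label{sec5}

\subsection{Comparison with earlier bounds}

\begin{example}\label{gap}
Fix $r\ge2$. Take variables $x_1,\dots,x_{2r-1}$, and a variable $y_A$ for each $r$-subset $A$ of $\{1,\dots,2r-1\}$. Let
$$J=(x_1\cdots x_{2r-1})+(x_iy_A\mid i\in A).$$
The stars $(y_A,\{x_i\mid i\in A\})$ form an acyclic family. A set that meets all their supports and contains exactly $s<r$ of the $x_i$ must contain at least $\binom{2r-1-s}{r}\ge r-s$ of the $y_A$. So $\depth R/J\ge r$ by Theorem~\ref{main}(b). Equality holds because $\{x_1,\dots,x_{r-1},y_{\{r,\dots,2r-1\}}\}$ is a maximal face.

Any two stars centered at $y$-variables intersect, and so do any two centered at $x$-variables. Hence \cite[Theorem 3.11]{FHM} and \cite[Theorem 2.9]{FHM2} give at most $2$. The extensions in those papers need a regular sum of two variables. There is none, because any two variables are avoided by one of the maximal faces $\{y_A\}_A$ and $\{x_j\mid j\ne i\}$. The edgewise domination numbers of \cite{DS2} and \cite{KK} both equal $1$, because of the edge $\{x_1,\dots,x_{2r-1}\}$.
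\end{example}

\subsection{Associated primes}

Let $J$ be the edge ideal of a graph, and let $\fa$ be generated by the sums of the variables of disjoint stars. The conjecture stated in the introduction of \cite{FHM2} is that the associated primes of $J+\fa$ are exactly the ideals $Q+\fa$ with $Q\in\Ass R/J$. Proposition~\ref{rank}(b) lists these primes for every monomial ideal. It shows that one inclusion always holds and that the other can fail.

\begin{corollary}
Let $J$ be a monomial ideal, and let $\fa$ be generated by a regular sequence of linear forms on $R/J$. Then $Q+\fa\in\Ass R/(J+\fa)$ for every $Q\in\Ass R/J$. If $R/J$ is sequentially Cohen--Macaulay, there are no other associated primes.
\end{corollary}

\begin{proof}
Let $q$ be the length of the sequence. If $Q=P_F$ is associated to $J$, then $\depth R_F/J_F=0$. So $q\le e(F)=\rk_F\fa\le q$, and Proposition~\ref{rank}(b) applies.

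Now let $R/J$ be sequentially Cohen--Macaulay and let $e(F)=q$. Then $R_F/J_F$ is also sequentially Cohen--Macaulay, so its depth is the least dimension of an associated prime. Thus there is $P_{F'}\in\Ass R/J$ with $F'\supseteq F$ and $|F'\setminus F|=q-\rk_F\fa$. The primes $P_{F'}+\fa\subseteq P_F+\fa$ both have height $n-|F'|+q$, so they coincide.
\end{proof}

\begin{example}
Let $J=(x_1x_2,x_2x_3,x_3x_4,x_4x_1)$ and $f=x_1+x_2+x_4$. Then $(J,f):x_1=\m$, while both ideals $Q+(f)$ have height $3$. So the conjecture is false.

It remains false when the stars cover all the variables. Add the edges $x_3y$, $yz$, $yz'$ and the form $g=y+x_3+z+z'$. For $F=\{z,z'\}$ we have $e(F)=1+1$, so $(x_1,\dots,x_4,y,z+z')$ is associated to $(J,f,g)$. If this prime of height $6$ were $P_{F'}+(f,g)$ for a maximal face $F'$, then $F'\supseteq F$ and $|F'|=3$. But both maximal faces containing $F$ have four elements.
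\end{example}

\subsection{Initially regular sequences need not reach the depth}

The strongest conceivable form of the theorem of \cite{FHM} would produce an initially regular sequence of length $\depth R/\ini(I)$. We show that none need exist, even if polynomials of all degrees and all term orders are allowed.

\begin{theorem}\label{dunce}
Let $\Delta$ be a two-dimensional simplicial complex that is Cohen--Macaulay and acyclic over $k$, and in which every edge lies in at least two triangles. Let $I$ be its Stanley--Reisner ideal. Then $\depth R/I=3$, but every initially regular sequence on $R/I$ has length at most $2$.
\end{theorem}

Every triangulation of the dunce hat satisfies the hypotheses over every field. Passing to a barycentric subdivision makes $I$ the edge ideal of a graph.

\begin{proof}
Suppose that $f,f_2,f_3$ is initially regular. By \eqref{semi}, $R/(\ini(I,f),f_2)$ has positive depth at $\m$, so $\depth R/\ini(I,f)\ge2$. Hence $L=\ini(I,f)/I$ has depth at least $3$.

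We first decompose $L$. Let $m_1>\dots>m_r$ be the monomials of $f$ that are not in $I$. Put $K_0=R$ and $K_j=I:(m_1,\dots,m_j)$. Since $f$ is regular, $K_r=I$. For a monomial $u\in K_{j-1}\setminus K_j$, the leading monomial of $uf$ modulo $I$ is $um_j$.

These leading monomials are distinct for distinct $u$. Indeed, suppose that $um_i=u'm_j\notin I$ with $i<j$ and $u'\in K_{j-1}$. Then $u'm_i\in I$ divides $(um_i)^2$, which is impossible because $I$ is radical. So no cancellation of leading terms occurs in the multiples of $f$ modulo $I$, and the monomials $um_j$ form a basis of $L$. Consequently
$$L=\bigoplus_{j=1}^r(m_jK_{j-1}+I)/I\cong\bigoplus_{j=1}^rK_{j-1}/K_j$$
as $R$-modules. Every nonzero summand has depth at least $3$. By induction, $\depth R/K_j\ge3$ for all $j\ge1$.

The ideal $K_j$ is the Stanley--Reisner ideal of the union $\Delta_j$ of the closed stars in $\Delta$ of the supports of $m_1,\dots,m_j$. Take the least $j$ with $\Delta_j=\Delta$, and a variable $v$ dividing $m_j$. Every triangle not in $\Delta_{j-1}$ contains $v$. We have $j>1$, since otherwise an edge opposite $v$ would lie in only one triangle.

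The complex $\Gamma=\Delta_{j-1}$ is Cohen--Macaulay of dimension two. By Reisner's criterion its reduced homology vanishes below degree two, and $H_2(\Gamma)\subseteq H_2(\Delta)=0$. Hence the pair $(\Delta,\Gamma)$ has no homology.

Let $\alpha_0,\alpha_1,\alpha_2$ count the vertices, edges and triangles of $\Delta$ outside $\Gamma$. Then $\alpha_0-\alpha_1+\alpha_2=0$, and $\alpha_2>0$ because $\Delta$ is pure. An edge outside $\Gamma$ lies in at least two triangles. These are outside $\Gamma$ and so contain $v$, which forces the edge to contain $v$. Each triangle outside $\Gamma$ thus has at most two edges outside $\Gamma$. Counting incidences gives $\alpha_1\le\alpha_2$, so equality holds throughout.

It follows that the edges opposite $v$ in these triangles form a nonempty $2$-regular graph contained in $\Gamma$. The cone with apex $v$ over a cycle of this graph is a nonzero relative $2$-cycle. Since $\Delta$ has dimension two, $H_2(\Delta,\Gamma)\ne0$, a contradiction.
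\end{proof}

For overlapping sets, Theorem~\ref{main}(b) produces regular sequences. We do not know whether an initially regular sequence of length $\tau(\cS)$ always exists in that setting.

\end{document}
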